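# Higher Nielsen numbers and the exact range of the Wecken theorem for coincidences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke proved that the minimum number $MCC(f_1,f_2)$ of coincidence components of two maps $M^m\to N^n$ equals his Nielsen number when $m<2n-2$. For $n\ge3$ we extend this theorem to all $m$. A sequence of obstructions leads to Nielsen numbers $N=N^{(1)}\le N^{(2)}\le\dots\le MCC$, and $MCC=N^{(k)}$ whenever $m\le(k+1)(n-2)+1$. This range is exact for every $k$ and every $n\ge 3$: in each larger dimension there are maps between closed manifolds with $N^{(k)}=0$ and any prescribed value of $MCC$. We also show that the original equality $MCC=N$ holds for all maps precisely when $n=1$ or $m<2n-2$. For $m\ge2n-2\ge4$ it is undecidable whether coincidences can be removed, even if each Nielsen class can be removed by itself.

## 1. Introduction and statement of results

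Let $f_1,f_2:M^m\to N^n$ be continuous maps between connected smooth manifolds without boundary, where $m,n\ge1$ and $M$ is compact. Write $MCC(f_1,f_2)$ for the least number of pathcomponents of the coincidence set that can be achieved by deforming $f_1$ and $f_2$. The pair is *loose* if this number is zero.

Koschorke [K1] studied $MCC$ by means of the space
$$E=\{(x,\theta)\mid x\in M,\ \theta\text{ a path in }N\text{ from }f_1(x)\text{ to }f_2(x)\}.$$
Put $\mathcal R=\pi_0(E)$ and $\tau=f_1^*TN$. Bundles over $M$ and their pullbacks will be denoted by the same symbols. The coincidence set splits into Nielsen classes $C_A$, $A\in\mathcal R$, and these define normal bordism classes
$$\widetilde\omega_A\in\Omega_{m-n}(A;\tau-TM).$$
The Nielsen number $N(f_1,f_2)$ counts the *essential* components $A$, those with $\widetilde\omega_A\ne0$. Building on Hatcher and Quinn [HQ], he proved the Wecken theorem [K1, 1.10]:
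$$MCC(f_1,f_2)=N(f_1,f_2)\qquad\text{if }m<2n-2.\tag{1.1}$$

**Question** (cf. [K4]). Which obstructions determine $MCC$ when $m\ge2n-2$? For which $(m,n)$ are new obstructions needed?

Equality (1.1) fails for certain maps between spheres [K1, 1.17]. The nonstabilized Nielsen number $N^\#$ of [K2], which satisfies $N\le N^\#\le MCC$, repairs these examples. It fails in turn for certain maps from spheres to spherical space forms. For $m=2n-2$ such failures are governed by the Kervaire invariant and occur only for a few powers $n$ of two [K3], [KR]. On surfaces even the classical Wecken theorem is false [Ji].

The closest positive result is in [K4]. There a secondary Nielsen number decides looseness when $m=2n-2$, $n\ge4$ is even, and $N$ is simply connected.

All these Nielsen numbers test one class at a time. We consider sets of classes.

**Definition 1.2.** A subset $S\subset\mathcal R$ is *removable* if some homotopy of $(f_1,f_2)$ makes all the classes $C_A$, $A\in S$, empty. Here classes are followed along the homotopy as in [K1, 3.2].

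In §2 we describe a fibration $\mathcal F_S\to M$ whose sections are the homotopies removing $S$. Let $P_k$ be Goodwillie's $k$-excisive approximation to the identity functor of spaces, applied fibrewise.

**Definition 1.3.** The set $S$ is *removable to order $k$* if $P_k\mathcal F_S\to M$ has a section. The *$k$-th Nielsen number* is
$$N^{(k)}(f_1,f_2)=\min\{\#(\mathcal R-S)\mid S\text{ is removable to order }k\}.$$

The corresponding obstruction groups are built from $E$. Let $E_S$ be the union of the components in $S$, and let $E_S^{[k]}$ be its $k$-fold fibre product over $M$. Let $\partial_k$ be the $k$-th derivative of the identity functor, a wedge of $(k-1)!$ spheres $S^{1-k}$ with an action of the symmetric group $\Sigma_k$. Put
$$\mathcal O_k(S)=\pi_{-1}\Big(\big(\partial_k\wedge (E_S^{[k]})^{(\tau-1)\otimes\mathbb R^k-TM}\big)_{h\Sigma_k}\Big).\tag{1.4}$$
The exponent denotes a Thom spectrum, and $\Sigma_k$ permutes the coordinates of $\mathbb R^k$. The first two groups are normal bordism groups:
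$$\mathcal O_1(S)=\Omega_{m-n}(E_S;\tau-TM),\qquad \mathcal O_2(S)=\Omega_{m-2n+2}\big((E_S^{[2]})_{h\Sigma_2};(\tau-1)\otimes\mathbb R^2-TM\big).$$

**Theorem 1.5.** *For any pair $(f_1,f_2)$ the following hold.*

(i) *The numbers $N^{(k)}$ are homotopy invariant and symmetric in $f_1,f_2$, and*
$$N=N^{(1)}\le N^{(2)}\le\dots\le MCC.$$

(ii) *Each section $s$ of $P_{k-1}\mathcal F_S$ determines a class $\omega_k(s)\in\mathcal O_k(S)$, which vanishes if and only if $s$ lifts to $P_k\mathcal F_S$.*

**Theorem 1.6.** *Let $n\ge3$ and $m\le(k+1)(n-2)+1$. Then*
$$MCC(f_1,f_2)=N^{(k)}(f_1,f_2)$$
*for all maps $f_1,f_2:M^m\to N^n$.*

The case $k=1$ is (1.1). For $n\ge3$ every $m$ is covered by some $k$, and no hypothesis on the manifolds or maps is needed.

**Example: the second order.** Let $I\subset\mathcal R$ be the set of inessential components. The homotopy classes of sections $s$ of $P_1\mathcal F_I$ form a torsor over $\Omega_{m-n+1}(E_I;\tau-TM)$. They play the role of choices of nulbordisms.

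The group $\mathcal O_2(I)$ is a direct sum indexed by the unordered pairs $\{A,B\}\subset I$, with $A=B$ allowed. For $m=2n-2$ each summand is a sum of copies of $\mathbb Z$ and $\mathbb Z_2$. Form a graph on the vertex set $I$ by joining $A$ to $B$ when the corresponding component of $\omega_2(s)$ is nonzero. Let $\operatorname{vc}(s)$ be the least number of vertices meeting all its edges and loops.

**Corollary 1.7.** *If $n\ge3$ and $m\le3n-5$, in particular if $m=2n-2$, then*
$$MCC(f_1,f_2)=N(f_1,f_2)+\min_s\operatorname{vc}(s).$$

The range in Theorem 1.6 cannot be enlarged in any case.

**Theorem 1.8.** *Let $n\ge3$, $k\ge1$, $\ell\ge1$ and $m\ge(k+1)(n-2)+2$. There are closed orientable manifolds $M^m,N^n$ and maps $f_1,f_2:M\to N$ such that*
$$N^{(k)}(f_1,f_2)=0,\qquad MCC(f_1,f_2)=\ell,$$
*and every set of at most $k$ classes is removable.*

In these examples every class can be removed by itself. So any Nielsen number that counts individually obstructed classes vanishes on them. This applies to $N^\#$ and, for $m=2n-2$, to the secondary number of [K4].

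**Corollary 1.9.** *For given $m,n\ge1$ the following are equivalent:*

(i) *$MCC=N$ for all pairs of maps from $m$-manifolds to $n$-manifolds;*

(ii) *$MCC=N^\#$ for all such pairs;*

(iii) *$n=1$ or $m<2n-2$.*

*If* (iii) *fails, there is a pair of maps between closed manifolds which has $N^\#=0$ and is not loose.*

Corollary 1.7 involves a minimum over choices. The next result shows that this cannot be replaced by an algorithm.

**Theorem 1.10.** *Fix $n\ge3$ and $m\ge2n-2$. To each Diophantine equation one can explicitly associate maps $f_1,f_2:M^m\to N^n$ between closed manifolds such that every single class is removable, and $(f_1,f_2)$ is loose if and only if the equation has an integer solution.*

By Matiyasevich's theorem [M], looseness is therefore undecidable in these dimensions, even among pairs known to satisfy $N^\#=0$.

**Remark 1.11.** The description of the primary obstruction through sections of a fibration is that of Klein and Williams [KW]. Klein [Kl] has applied the tower of the identity to lifting problems in embedding theory. Once the fibrations $\mathcal F_S$ are in place, Theorems 1.5 and 1.6 follow from Goodwillie's results; most of our work lies in Theorems 1.8 and 1.10. The encoding of quadratic equations by Whitehead products comes from the treatment of the extension problem in [CKMVW].

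**Remark 1.12.** Surface targets are covered by Theorem 1.5 and Corollary 1.9, but we obtain no formula for $MCC$ when $n=2$.

**Convention.** Equivalences are weak homotopy equivalences, and $\Lambda$ denotes the loop space. Brackets of homotopy classes are Samelson products in the loop space. They agree with Whitehead products up to a sign depending only on the degrees.

## 2. The fibrations $\mathcal F_S$

Put
$$\mathcal P=\{(x,\gamma)\mid x\in M,\ \gamma:[0,1]\to N\times N,\ \gamma(0)=(f_1(x),f_2(x))\},\qquad e(x,\gamma)=\gamma(1).$$
If $\gamma=(\gamma_1,\gamma_2)$ ends on the diagonal $\Delta$, then $\gamma_1$ followed by the reverse of $\gamma_2$ is a path from $f_1(x)$ to $f_2(x)$. This identifies $e^{-1}(\Delta)$ with $E$. Define
$$\mathcal F_S=\mathcal P-E_S .$$
We write $\Sigma^uF$ for the unreduced suspension of a space $F$, based at one pole.

**Proposition 2.1.** (i) *The projection $\mathcal F_S\to M$ is a fibration. It has a section if and only if $S$ is removable.*

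(ii) *Its fibre $F_x$ is $(n-2)$-connected, and there is a fibrewise equivalence*
$$\Sigma^uF_x\simeq S^{\tau_x}\wedge(E_{S,x})_+ .$$
*For $S'\subset S$, the inclusion $\mathcal F_S\subset\mathcal F_{S'}$ induces the map collapsing the wedge summands indexed by $S-S'$.*

*Proof.* (i) A path in $M$ lifts to $\mathcal P$ by prefixing its reversed image under $(f_1,f_2)$ to $\gamma$. This leaves $e$ unchanged. Hence it preserves $\mathcal P-E$ and each pathcomponent of $E$, and it is a lifting function for $\mathcal F_S$.

A section $x\mapsto(x,\gamma_x)$ of $\mathcal P$ is a homotopy of $(f_1,f_2)$. After this homotopy, $x$ is a coincidence point in the class of $A$ exactly when $(x,\gamma_x)\in A$.

(ii) The map $(x,e):\mathcal P\to M\times N\times N$ is a fibration. Let $U$ be an open tubular neighbourhood of $\Delta$. Then $E\subset e^{-1}(U)$ is an equivalence over $M$. Let $U_S$ be the union of the components of $e^{-1}(U)$ which meet $E_S$.

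The normal bundle of $\Delta$ pulls back to $\tau$ on $E$, by transport along $\gamma_1$. So $U_S-E_S$ is equivalent to the sphere bundle $\mathbb S(\tau)$ over $E_S$. The open cover $\mathcal P=\mathcal F_S\cup U_S$ now gives fibrewise homotopy pushouts
$$\begin{array}{ccc}\mathbb S(\tau_x)\times E_{S,x}&\longrightarrow&E_{S,x}\\ \downarrow&&\downarrow\\ F_x&\longrightarrow&\mathcal P_x\simeq *.\end{array}$$
The upper map is $(n-1)$-connected, hence so is the lower one. Comparing the two cofibres gives the remaining claims. ∎

**Proposition 2.2.** *We have*
$$MCC(f_1,f_2)\ge\min\{\#(\mathcal R-S)\mid S\text{ removable}\},$$
*with equality if $n\ne2$.*

*Proof.* A coincidence set has at least as many pathcomponents as nonempty classes. For the converse we use [K1, 4.7]: if $n\neq2$, there is a homotopy after which each class is pathconnected or empty, and which keeps empty classes empty. ∎

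**Remark 2.3.** Compose $f_1,f_2$ with the projection $M\times S^j\to M$, where $j\ge1$. Then $\mathcal R$ is unchanged and $\mathcal F_S$ is pulled back. Since the projection has a section, removability and removability to order $k$ are unchanged. So it suffices to prove Theorems 1.8 and 1.10 for the least permitted $m$.

## 3. The higher Nielsen numbers

We use the following results about the identity functor of unbased spaces. Natural constructions can be applied fibrewise by regarding a fibration as a diagram of spaces indexed by the singular complex of $M$.

**Fact 3.1** ([G1, 2.3], [G2, §1]). There is a natural tower
$$F\to\dots\to P_2F\to P_1F\to P_0F\simeq *.$$
The functor $P_k$ takes strongly homotopy cocartesian $(k+1)$-cubes to homotopy cartesian cubes. If $F$ is $c$-connected with $c\ge1$, then $F\to P_kF$ is $((k+1)c+1)$-connected. The space $P_1F$ is the space of paths joining the two poles in $\Omega^\infty\Sigma^\infty\Sigma^uF$.

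**Fact 3.2.** There is a natural homotopy pullback square
$$\begin{array}{ccc}P_kF&\longrightarrow&P_{k-1}F\\ \downarrow&&\downarrow\\ K_kF&\longrightarrow&R_kF\end{array}$$
in which $K_kF$ is contractible and $R_k$ is $k$-homogeneous. This is Goodwillie's delooping theorem [G2, 2.2]; for functors with unbased values see [L, 6.1.2.4].

The map from $K_k$ makes $R_k$ a functor to based spaces. Homogeneous functors to based spaces are uniquely infinitely deloopable, and are determined by their restriction to based arguments [G2, §§2, 4]. On a based space $F$, the space $\Lambda R_kF$ is the $k$-th layer $\Omega^\infty(\partial_k\wedge F^{\wedge k})_{h\Sigma_k}$ of the identity ([G2, §8], [Jo]). Consequently
$$R_kF\simeq\Omega^\infty\Sigma\big(\partial_k\wedge(\Sigma^{-1}\Sigma^\infty\Sigma^uF)^{\wedge k}\big)_{h\Sigma_k}.\tag{3.3}$$

We also use Poincaré duality [KW, §4]: for a family of spectra $\mathcal D_x$ over $M$, the spectrum of sections is equivalent to $\operatorname{hocolim}_{x\in M}S^{-T_xM}\wedge\mathcal D_x$.

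*Proof of Theorem 1.5.* (ii) Let $\omega_k(s)$ be the homotopy class of the image of $s$ among the sections of $R_k\mathcal F_S$. By Fact 3.2 it vanishes precisely when $s$ lifts. Insert 2.1(ii) into (3.3) and apply Poincaré duality. This identifies the group of homotopy classes of sections with (1.4).

(i) Prefixing a homotopy to the paths $\gamma$ gives fibre homotopy equivalences of the fibrations $\mathcal F_S$. So does interchanging the factors of $N\times N$. This proves invariance and symmetry. The maps $\mathcal F_S\to P_{k+1}\mathcal F_S\to P_k\mathcal F_S$ and Proposition 2.2 give the inequalities.

It remains to identify $N^{(1)}$. We may assume $(f_1,f_2)$ smooth and transverse to $\Delta$. By Fact 3.1, $P_1\mathcal F_S$ has a section if and only if the two pole sections of the fibrewise suspension are stably homotopic.

Under 2.1(ii), one pole is the base point. The other is the constant-path section of $\mathcal P$, followed by the collapse onto the fibrewise Thom space. This is the Pontryagin–Thom map of $\bigcup_{A\in S}C_A$ with its coincidence data. Its Poincaré dual is $\sum_{A\in S}\widetilde\omega_A$. Thus $S$ is removable to order $1$ exactly when $S\subset I$, and $N^{(1)}=N$. ∎

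*Proof of Theorem 1.6.* By 2.1(ii) and Fact 3.1, the map $\mathcal F_S\to P_k\mathcal F_S$ is $((k+1)(n-2)+1)$-connected on fibres. Since $M$ is a CW complex of at most this dimension, every section of $P_k\mathcal F_S$ lifts to $\mathcal F_S$ up to vertical homotopy. So a set is removable as soon as it is removable to order $k$. Now apply Proposition 2.2. ∎

*Proof of Corollary 1.7.* Only subsets $S\subset I$ can be removable to order $2$. By the preceding description of $P_1$, the classes of sections of $P_1\mathcal F_S$ form a torsor over $\Omega_{m-n+1}(E_S;\tau-TM)$. The projection from $\Omega_{m-n+1}(E_I;\tau-TM)$ to this group is onto. Hence every such class is the image of a section $s$ of $P_1\mathcal F_I$.

By naturality and 2.1(ii), its obstruction consists of the components of $\omega_2(s)$ with $A,B\in S$. So $S$ is removable to order $2$ if and only if, for some $s$, the set $I-S$ meets every edge and loop. Apply Theorem 1.6 with $k=2$. ∎

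The following vanishing result is known (compare [CS]).

**Lemma 3.4.** *Let $F$ be a based space and $\alpha_0,\dots,\alpha_k\in\pi_{n-1}(F)$, $n\ge3$. Then $[\alpha_0,[\alpha_1,\dots,[\alpha_{k-1},\alpha_k]\dots]]$ maps to zero in $P_kF$.*

*Proof.* By naturality we may take $F$ to be a wedge of $k+1$ spheres and the $\alpha_i$ to be their inclusions. Collapsing subsets of the spheres gives a strongly cocartesian $(k+1)$-cube with compatible sections. After applying $P_k$, the homotopy groups of the total fibre are the intersections of the kernels of the $k+1$ initial maps. These groups vanish by Fact 3.1. The bracket lies in all the kernels. ∎

## 4. A family of target manifolds

Let $n\ge2$. Choose a finite set $\Pi_0$ of *punctures* in the open unit cube of $\mathbb R^n$, and put
$$\Pi=\Pi_0+\mathbb Z^n,\qquad X=\mathbb R^n-\Pi .$$
Let $X_0$ be the complement of the open balls of a fixed small radius about the points of $\Pi$. Our target $N$ is the double of $X_0/\mathbb Z^n$. It is closed and orientable.

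Let $\widetilde N$ be the union of the images of $X_0$ under the group generated by the inversions in its boundary spheres. This open set consists of copies of $X_0$ glued along spheres in the pattern of a tree. It misses $\Pi$, because the centres of the spheres are images of $\infty$. Thus
$$X_0\subset\widetilde N\subset X .$$
The inversions and $\mathbb Z^n$ generate a group whose orientation preserving subgroup $\Gamma\supset\mathbb Z^n$ acts freely on $\widetilde N$, with quotient $N$. If $n\ge3$, then $\widetilde N$ is simply connected.

Pushing away from the punctures gives a $\mathbb Z^n$-equivariant embedding $j:X\to X_0$, homotopic in $X$ to the identity. To a map $h=(h_1,h_2):M\to X\times X$ we associate the maps $f_i:M\to N$ obtained by projecting $\tilde f_i=jh_i$.

For $S\subset\mathbb Z^n$ put
$$Y_S=\{(y,z)\in X\times X\mid y-z\notin S\},\qquad Y=Y_{\mathbb Z^n}.$$
Let $\mathcal G_S\to M$ be the pullback under $h$ of the fibration associated with the inclusion $Y_S\subset X\times X$. It has a section exactly when $h$ deforms into $Y_S$.

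For the rest of this section let $n\ge3$, and let $M$ be simply connected. Then $\mathcal R$ is identified with $\Gamma$: the class of $g$ is the solution set of $\tilde f_1=g\tilde f_2$.

**Lemma 4.1.** *If $S\subset\mathbb Z^n$ is removable, then $h$ deforms into $Y_S$. Conversely, there is a fibrewise map*
$$\mathcal G_S\to\mathcal F_{S\cup(\Gamma-\mathbb Z^n)}.$$

*Proof.* A homotopy removing $S$ lifts to $\widetilde N\times\widetilde N\subset X\times X$ and ends in $Y_S$. For the converse apply $j\times j$ and project to $N\times N$. Since $j$ is equivariant and injective, $j(y)=g\,j(z)$ holds for $g\in\Gamma$ only if $g\in\mathbb Z^n$ and $y-z=g$. ∎

Define classes in $\pi_{n-1}(Y_S)$ as follows, for $q\in\Pi$ and $g\in S$:

- $y_q$: the point $y$ runs over a small sphere about $q$, with $z$ fixed;
- $z_q$: the point $z$ runs over a small sphere about $q$, with $y$ fixed;
- $t_g$: the point $y$ runs over a small sphere about $z+g$, with $z$ fixed.

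Set $t_g=0$ for $g\notin S$, and $\epsilon=(-1)^n$.

**Lemma 4.2.** *The space $Y_S$ is $(n-2)$-connected, and these classes form a basis of $\pi_{n-1}(Y_S)$. The homomorphism $\pi_*(Y_S)\to\pi_*(X\times X)$ is onto. For $p\in\Pi_0$ and $g\in\mathbb Z^n$ we have*
$$[z_p,\,y_{p+g}+t_g]=0,\qquad[z_p+\epsilon t_g,\,y_{p+g}]=0,\qquad[z_p,y_q]=0\ \text{ if }q\notin p+\mathbb Z^n.\tag{4.3}$$

These are versions of the infinitesimal braid relations; compare [FH].

*Proof.* Periodic isotopies of $X$ show that $(y,z)\mapsto z$ is a fibre bundle $Y_S\to X$ with fibre $X-(z+S)$. Base and fibre are equivalent to wedges of $(n-1)$-spheres. The classes $y_q$ and $z_q$ lift the two factors of $X\times X$ to $Y_S$. This gives a homotopy section of the bundle and proves the first two assertions.

The coordinates of a class in this basis are the degrees of $y-q$, $z-q$ and $y-z-g$. Let $z$ and $y-g$ run independently over two small concentric spheres about $p$. This defines a map $S^{n-1}\times S^{n-1}\to Y_S$, so the bracket of its two axes vanishes. The two possible orders of the radii give the first two relations; $\epsilon$ is the degree of the antipodal map. Small spheres about $p$ and $q$ give the third. ∎

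By the Bott–Samelson theorem, the loop space homology of the fibre $X-(z+S)$ is the free associative algebra
$$\mathcal A=\mathbb Z\langle\, y_q,\ t_g\mid q\in\Pi,\ g\in S\,\rangle .$$
It injects into $H_*(\Lambda Y_S)$ because the bundle has a homotopy section. The Hurewicz map takes brackets to graded commutators. By (4.3), the commutator with $z_p$, $p\in\Pi_0$, is a graded derivation $D_p$ of $\mathcal A$ with
$$D_p\,t_g=\epsilon[t_g,y_{p+g}],\qquad D_p\,y_{p+g}=-\epsilon[t_g,y_{p+g}]\qquad(g\in S).\tag{4.4}$$
It kills all other generators.

Write $\langle\beta,W\rangle$ for the coefficient of a word $W$ in $\beta\in\mathcal A$. Call two adjacent letters *linked* if they are $t_g$ and $y_{p+g}$, in either order, for some $p\in\Pi_0$. Formula (4.4) gives the following rule.

**Rule 4.5.** If $W$ has no linked pair, then $\langle D_p\beta,W\rangle=0$ for all $p$. If the displayed pair is the only linked pair in $W=W'\,t_gy_{p+g}\,W''$, then $\langle D_{p'}\beta,W\rangle=0$ for $p'\ne p$, and
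$$\langle D_p\beta,W\rangle=\pm\big(\langle\beta,W't_gW''\rangle-\langle\beta,W'y_{p+g}W''\rangle\big).$$
The sign is $\epsilon$ when $W'$ is empty.

## 5. Classes which cannot be removed simultaneously

In this section we prove Theorem 1.8. Let $m=(k+1)(n-2)+2$, and write
$$\lambda(\alpha_1,\dots,\alpha_k)=[\alpha_1,[\alpha_2,\dots,[\alpha_{k-1},\alpha_k]\dots]].$$
For $k=1$ this means $\alpha_1$. As a commutator, $\lambda$ contains the word $\alpha_1\cdots\alpha_k$ with coefficient $1$.

### The construction

A *block* consists of $k+1$ distinct elements $g_0,\dots,g_k\in\mathbb Z^n$. To a block we assign distinct punctures $p_0,\dots,p_k$, and two further punctures $q_J,r_J$ for each subset $J\subset K=\{1,\dots,k\}$. Take $\ell$ disjoint blocks with disjoint sets of punctures, and let $\Pi_0$ consist of all these punctures.

For a given block abbreviate $t_i=t_{g_i}$ and $y_{p,i}=y_{p+g_i}$. For $i\in K$ put
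$$\zeta=z_{p_0}+\dots+z_{p_k},\qquad\sigma_i=\sum_{J\ni i}y_{q_J,i},\qquad\sigma_i^J=\begin{cases}\sigma_i+t_i,&i\in J,\\ \sigma_i,&i\notin J.\end{cases}$$
Define pairs of classes in $\pi_{n-1}(Y)\times\pi_{m-n+1}(Y)$, one indexed by $*$ and one by each $J\subset K$:
$$\begin{aligned}a_*&=\zeta+\epsilon t_0,& b_*&=\lambda(y_{p_1,0},\dots,y_{p_k,0})+\lambda(t_1,\dots,t_k),\\ a_J&=z_{q_J}-(-1)^{k-|J|}\zeta,\quad& b_J&=\lambda(\sigma_1^J,\dots,\sigma_k^J)+\lambda(y_{r_J,1},\dots,y_{r_J,k}).\end{aligned}\tag{5.1}$$

By (4.3), $a_*$ commutes with every $y_{p_i,0}$, and $z_{q_J}$ commutes with every $\sigma_i^J$. Both $z_{q_J}$ and $\zeta$ commute with every $y_{r_J,i}$. The Jacobi identity therefore gives
$$[a_*,b_*]=[\zeta+\epsilon t_0,\lambda(t_1,\dots,t_k)],\qquad[a_J,b_J]=-(-1)^{k-|J|}[\zeta,\lambda(\sigma_1^J,\dots,\sigma_k^J)].$$
By multilinearity,
$$\sum_J(-1)^{k-|J|}\lambda(\sigma_1^J,\dots,\sigma_k^J)=\lambda(t_1,\dots,t_k).$$
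Hence
$$[a_*,b_*]+\sum_J[a_J,b_J]=\epsilon\,[t_0,\lambda(t_1,\dots,t_k)].\tag{5.2}$$

Let $M$ be the connected sum of copies of $S^{n-1}\times S^{m-n+1}$, one for each pair (5.1) of each block. We call these copies *handles*. The manifold $M$ is obtained from a wedge of spheres $M_0$ by attaching an $m$-cell along the sum of the Whitehead products of the handles. The classes (5.1) define a map $\phi:M_0\to Y$.

Let $G$ be the homotopy fibre of $Y\subset X\times X$. The small ball bounded by $t_g$ gives a lift $\bar t_g\in\pi_{n-1}(G)$. By (5.2), the image under $\phi$ of the attaching map is the image of
$$w=\pm\sum_{\text{blocks}}[\bar t_0,\lambda(\bar t_1,\dots,\bar t_k)]\in\pi_{m-1}(G)=\pi_m(X\times X,Y).$$
So $w$ specifies an extension $h:M\to X\times X$ of $\phi$. Moreover $w$ is the obstruction to extending, over the top cell, the section of $\mathcal G_{\mathbb Z^n}|M_0$ defined by $\phi$. Let $(f_1,f_2)$ be the pair associated with $h$.

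By Lemma 3.4, $w$ vanishes in $P_kG$. Thus $P_k\mathcal G_{\mathbb Z^n}$ has a section. By Lemma 4.1 so does $P_k\mathcal F_{\mathcal R}$, and $N^{(k)}(f_1,f_2)=0$.

If $g\notin S$, the ball defining $\bar t_g$ lies in $Y_S$, so $\bar t_g$ vanishes in the fibre of $\mathcal G_S$. Hence $w$ vanishes there whenever $S$ omits an element of each block. By Lemma 4.1, every subset of $\mathcal R$ containing no entire block is removable. In particular this holds for every set of at most $k$ classes.

In view of Proposition 2.2, the equality $MCC(f_1,f_2)=\ell$ now follows from the next result.

**Proposition 5.3.** *No block is removable.*

*Proof.* Suppose that a block $S$ is removable. Then $h$ deforms into $Y_S$. For each handle $\nu$ of each block we obtain classes $a_\nu',b_\nu'$ in $Y_S$ which have the same images in $X\times X$ as $a_\nu,b_\nu$, and which satisfy $\sum_\nu[a_\nu',b_\nu']=0$.

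By Lemma 4.2,
$$a_\nu'=\sum_pc_{\nu p}z_p+\sum_{g\in S}u_{\nu g}t_g,$$
where the $c_{\nu p}$ are the coefficients in (5.1) and the $u_{\nu g}$ are unknown integers. The class $b'_\nu$ projects to zero in the $z$-factor. So it comes from the fibre and has a Hurewicz image $\beta_\nu\in\mathcal A$. Its projection to the $y$-factor shows that words without a letter $t$ have the same coefficients in $\beta_\nu$ as in $b_\nu$.

Put $\beta^p=\sum_\nu c_{\nu p}\beta_\nu$. Then
$$\sum_pD_p\beta^p+\sum_{\nu,g}u_{\nu g}[t_g,\beta_\nu]=0 .\tag{5.4}$$
We compare coefficients in this equation, using Rule 4.5.

*Step 1: $u_{Jg}=0$ for every handle $J$ of every block.* Consider the word $t_g\,y_{r_J,1}\cdots y_{r_J,k}$. The first sum in (5.4) does not contribute, since $\beta^{r_J}=0$. The word $y_{r_J,1}\cdots y_{r_J,k}$ occurs only in $\beta_J$, with coefficient $1$. So $u_{Jg}=0$.

*Step 2: the handles $*$.* For any block put $V=y_{p_2,0}\cdots y_{p_k,0}$. The word $y_{p_1,0}V$ occurs only in the element $\beta_*$ of that block, with coefficient $1$. If $g\in S$ differs from the element $g_0$ of that block, the word $t_g\,y_{p_1,0}V$ has no linked pair. Its coefficient gives $u_{*g}=0$. Thus all $u_{\nu g}$ vanish for the blocks other than $S$.

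From now on the notation refers to the block $S$. The elements $\beta^{p_i}$ all equal
$$\beta=\beta_*-\sum_J(-1)^{k-|J|}\beta_J .$$
No letter $y_{p_0,i}$ occurs in (5.1). Hence the words $t_0\,y_{p_0,0}V$ and $t_0\,y_{p_1,0}V$ give, respectively,
$$\epsilon\langle\beta,t_0V\rangle=0,\qquad\epsilon\big(\langle\beta,t_0V\rangle-1\big)+u_{*g_0}=0 .$$
So $u_{*g_0}=\epsilon$, and (5.4) becomes
$$\sum_pD_p\beta^p+\epsilon[t_0,\beta_*]=0 .\tag{5.5}$$

*Step 3: the word $t_1\cdots t_k$.* Fix a puncture $p$, and consider the words
$$\eta_1\cdots\eta_{i-1}\,(t_i\,y_{p,i})\,\eta_{i+1}\cdots\eta_k,\qquad\eta_j\in\{t_j,\,y_{p,j}\}.$$
Each has exactly one linked pair and does not contain $t_0$. By (5.5), the coefficient $\langle\beta^p,\eta_1\cdots\eta_k\rangle$ is therefore unchanged when any one $\eta_i$ is switched. Thus
$$\langle\beta^p,t_1\cdots t_k\rangle=\langle\beta^p,y_{p,1}\cdots y_{p,k}\rangle .$$

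For $p=q_J$ we have $\beta^p=\beta_J$. The letter $y_{q_J,i}$ occurs in $\sigma_i$ only if $i\in J$. So the right side is $1$ if $J=K$ and $0$ otherwise. For $p=p_0$ we have $\beta^p=\beta$, and the right side is $0$. Together these statements give
$$\langle\beta_*,t_1\cdots t_k\rangle=1 .$$

The word $t_0t_1\cdots t_k$ has no linked pair. Its coefficient on the left side of (5.5) is therefore $\epsilon$, a contradiction. ∎

This completes the proof of Theorem 1.8.

## 6. The case when $N$ is a surface

*Proof of Corollary 1.9.* Condition (iii) implies (i) by [K1, 1.10 and 1.13]; for $N=\mathbb R$ all pairs are loose. Condition (i) implies (ii) because $N\le N^\#\le MCC$.

Suppose (iii) fails and $n\ge3$. Take the example of Theorem 1.8 with $k=1$. Every class is removable, so $N^\#=0$ by homotopy invariance [K2, 2.3].

For $n=2$ it suffices to find a non-loose pair of maps between closed surfaces with $N(f_1,f_2)=0$. Indeed $N^\#=N$ when $m=n$ [K2, 1.11]. Multiplying the domain and the nulbordisms by a sphere then treats all $m>2$.

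Use the surface $N$ of §4 with four punctures $p_0,p_1,q,r$, lying in this order on a line. Choose counterclockwise circles in the unit square, away from the punctures:

- $\alpha_1$ encloses exactly $p_0,p_1$;
- $\alpha_2$ encloses $\alpha_1$ and $q$, but not $r$;
- $\beta_1$ lies inside $\alpha_1$ and encloses exactly $p_1$;
- $\beta_2$ encloses exactly $q,r$, misses $\alpha_1$, and crosses $\alpha_2$ twice.

Let $R\subset X_0$ be the pair of pants between $\alpha_1$ and $\alpha_2$, and fix $0\ne g\in\mathbb Z^2$. Map two tori $M_1,M_2$ to $X\times X$ by
$$(s,s')\mapsto(\beta_1(s'),\alpha_1(s)),\qquad(s,s')\mapsto(\beta_2(s')+g,\alpha_2(s)).$$
Join the images by a path in $Y$ whose second coordinate is a simple arc in $R$. This defines $h$ on $M=M_1\# M_2$. We may take $j$ to be the identity on the curves and paths used.

*The Nielsen number vanishes.* There are exactly two coincidence points. They lie in $M_2$ and have opposite signs. Join them by a path along which $f_1$ follows the arc of $\beta_2$ in $R$ and $f_2$ follows $\alpha_2$. The two image paths differ by a loop in $R$.

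The group $\pi_1(R)$ is generated by $\alpha_1$ and $\alpha_2$. So this loop is, up to homotopy, the $f_2$-image of a loop in $M$ whose $f_1$-image is nulhomotopic. Prefixing that loop shows that the two points are Nielsen equivalent. Hence $N(f_1,f_2)=0$.

*The pair is not loose.* Otherwise, lifting to $\widetilde N$, we could deform $h$ to a map $(y,z):M\to Y$. For $u\in\Pi$ and $d\in\{0,g\}$, let $y_u^*,z_u^*,t_d^*\in H^1(M;\mathbb Z)$ be the winding classes of $y-u$, $z-u$, $y-z-d$.

The function $y-z$ omits the two values $0$ and $g$. The complex function $(y-z-d)/(y-u-d)$ omits $0$ and $1$. A twice punctured plane has no second cohomology, so we get Arnold's relations
$$t_g^*t_0^*=0,\qquad t_d^*\,(z_u^*-y_{u+d}^*)=y_{u+d}^*\,z_u^* .\tag{6.1}$$

Let $a_i,b_i\in H^1(M)$ be the classes of the coordinates $s,s'$ on $M_i$, with $a_ib_i=1$. The nonzero classes $y_u^*$ and $z_u^*$ are
$$z_{p_0}^*=z_{p_1}^*=a_1+a_2,\qquad z_q^*=a_2,\qquad y_{p_1}^*=b_1,\qquad y_{q+g}^*=y_{r+g}^*=b_2 .$$
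For $d=0$ and $u=q,\,p_0,\,r+g,\,p_1$, relation (6.1) gives
$$t_0^*a_2=t_0^*a_1=t_0^*b_2=0,\qquad t_0^*b_1=1.$$
Thus $t_0^*=a_1$. For $d=g$ and $u=r,\,q,\,p_0$, it gives
$$t_g^*b_2=0,\qquad t_g^*a_2=-1,\qquad t_g^*a_1=1.$$
Hence $t_g^*t_0^*=1$, contradicting (6.1). ∎

## 7. Diophantine equations

*Proof of Theorem 1.10.* Let $m=2n-2$, and let $M$ be a connected sum of handles $S^{n-1}\times S^{n-1}$, indexed by $i$. For each puncture $p\in\Pi_0$ choose integer vectors $c_p=(c_{ip})_i$ and $e_{pg}=(e_{ipg})_i$, with $e_{pg}=0$ for almost all $g\in\mathbb Z^n$. Let $h:M\to X\times X$ be the connected sum of the product maps whose axes represent
$$a_i=\sum_pc_{ip}z_p,\qquad b_i=\sum_{p,g}e_{ipg}\,y_{p+g}.$$
The lifts of these classes to $Y$ are $a_i+\sum_gu_{ig}t_g$ and $b_i+\sum_gv_{ig}t_g$.

The map $h$ deforms into $Y_S$ if and only if, for some choice of lifts, the sum of the brackets over all handles vanishes in $Y_S$. Necessity is clear. Conversely, such lifts define a map $M\to Y_S$ which differs from $h$ by an element of $\pi_m(X\times X)$. This difference can be corrected by the surjectivity in Lemma 4.2.

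Write $u_g=(u_{ig})_i$ and $v_g=(v_{ig})_i$. By (4.3), the sum of the brackets is
$$\sum_{p,g}\epsilon\,c_p\cdot(v_g-e_{pg})\,[t_g,y_{p+g}]+\sum_{g',p,g}u_{g'}\cdot e_{pg}\,[t_{g'},y_{p+g}]+\sum_{g',g}u_{g'}\cdot v_g\,[t_{g'},t_g].\tag{7.1}$$
If it vanishes in $Y$, comparison of coefficients in $\mathcal A$ gives, for all $p$ and $g$,
$$u_{g'}\cdot e_{pg}=0\quad(g'\ne g),\qquad\epsilon\,c_p\cdot(v_g-e_{pg})+u_g\cdot e_{pg}=0 .\tag{7.2}$$
Conversely, under (7.2) only the last sum in (7.1) remains.

Let $u^i,v^i$ be the functions $g\mapsto u_{ig}$ and $g\mapsto v_{ig}$. Let $\delta_g$ be the indicator function of $g$, and $\mathbf e_i$ the $i$-th unit vector. By (7.2), one new puncture $p$ can impose any one of the following conditions; vectors not mentioned are zero.

(a) The choice $c_p=c$ imposes $\sum_ic_iv^i=0$.

(b) The choice $e_{p0}=c$ imposes $\sum_ic_iu^i=0$.

(c) The choice $c_p=\mathbf e_i$, $e_{pg}=\mathbf e_{i'}$, with $i\ne i'$, imposes $v^i=\xi\delta_g$ and $u^{i'}=-\epsilon\xi\delta_g$ for some integer $\xi$.

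(d) If $u^i=0$ has been imposed, the choice $c_p=e_{pg}=\mathbf e_i$ imposes $v^i=\delta_g$.

Now consider a system of the following form. Its variables are divided into groups $1,\dots,s$. For each $\mu<\nu$ there is one equation $B_{\mu\nu}=0$, possibly trivial. Here $B_{\mu\nu}$ is a sum of products $\Phi\Psi$, with $\Phi$ and $\Psi$ integral affine functions of the variables in groups $\mu$ and $\nu$, respectively.

Every Diophantine equation can be converted to such a system. First reduce it to equations of the forms $\xi_a\xi_b=\xi_c$, $\xi_a+\xi_b=\xi_c$ and $\xi_a=1$. Give each variable a group of its own. For each equation add two groups: the first contains a copy of $\xi_a$, and the second contains copies of the variables in the remaining positions. Impose the equation between these two groups. Equate each copy with its original, using the pair of groups which contain them.

To realize the system, choose distinct $g_1,\dots,g_s\in\mathbb Z^n$ and proceed as follows.

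- For each variable $\xi$ in group $\mu$, take two handles $i,i'$. Impose (c) with $g=g_\mu$, together with $u^i=0$ and $v^{i'}=0$.
- For each group take one more such pair of handles and add (d). This pair represents the constant $1$.
- For each product $\Phi\Psi$ in $B_{\mu\nu}$ take one handle $l$. Use (b) and (a), applied to $l$ and the handles above, to impose $u^l=\Phi\delta_{g_\mu}$ and $v^l=\Psi\delta_{g_\nu}$.

The solutions of (7.2) now correspond to arbitrary integer values of the variables. For these solutions, (7.1) equals
$$\sum_{\mu<\nu}B_{\mu\nu}\,[t_{g_\mu},t_{g_\nu}].$$
The brackets here are linearly independent in $\mathcal A$ for $S=\mathbb Z^n$. By Lemma 4.1, the pair $(f_1,f_2)$ is therefore loose exactly when the system has an integer solution.

For any values of the variables, this sum vanishes in $Y_S$ when $S$ has at most one element. So every single class is removable. ∎
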